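\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Syzygies of torus invariants]{Linear degree bounds for \\ syzygies of torus invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By results of Derksen and of Chardin and Symonds, the $p$-th syzygies of the
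invariants of a non-modular finite group lie in degrees bounded linearly in $p$
and in the order of the group. We extend this to all linearly reductive groups
whose identity component is a torus. For a torus of rank $r$ whose weight
polytope has normalized volume $v$, the $p$-th syzygies have degree less than
$(p(r+2)+1)v$, whatever the dimension of the representation. In each rank, the
order of growth in $p$ and $v$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The invariants of a torus are spanned by monomials, and these are governed by a
configuration of lattice points, the weights. We are interested in how the
volume of this configuration controls the minimal free resolution of the
invariant ring. Finite extensions of tori require little extra work, so we
include them from the start.

\begin{definition}
Let $\kk$ be an algebraically closed field. A linear algebraic group $G$ over
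$\kk$ is {\bf toral} if its identity component $T$ is a torus and the index
$m=[G:T]$ is invertible in $\kk$. We set $r=\dim T$.
\end{definition}

Toral groups are linearly reductive, and in positive characteristic there are no
other linearly reductive groups \cite{nagata}. Fix a representation $W$ of a
toral group $G$, and write $S=\kk[W]=\kk[x_1,\dots,x_n]$, where $x_i$ is a
$T$-eigenvector of weight $a_i\in\Z^r$. We assume that the weights span $\R^r$,
as they do when $W$ is faithful.

\begin{definition}
The {\bf weight polytope} of $W$ is $P=\conv\{0,a_1,\dots,a_n\}$. Its
{\bf normalized volume} $v$ is $r!$ times its Euclidean volume, with $v=1$ when
$r=0$. We set $D=mv$.
\end{definition}

The number $D$ takes the place of the order of a finite group. If $W$ is
faithful, Kouchnirenko's theorem \cite{kouchnirenko} identifies it with the
degree of the closure of $G$ in $\End(W)$.

\begin{definition}
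Let $f_1,\dots,f_g$ be minimal homogeneous generators of $R=S^G$. Regard $R$ as
a module over the polynomial ring $Q=\kk[y_1,\dots,y_g]$, where $y_j$ acts as
$f_j$ and has the same degree. For $p\geq 1$, the {\bf $p$-th syzygy degree}
$\beta_p(G,W)$ is the largest degree in which $\Tor^Q_p(R,\kk)$ is nonzero, or
$-\infty$ if this space vanishes.
\end{definition}

For instance, $\beta_1(G,W)$ is the largest degree of a minimal relation among
the $f_j$.

When $G$ is finite, a great deal is known. Noether's bound $\deg f_j\leq |G|$
holds by work of Fleischmann \cite{fleischmann} and Fogarty \cite{fogarty}.
Derksen \cite{derksen} proved that $\beta_1\leq 2|G|$ and conjectured that
$\beta_p\leq (p+1)|G|$. Snowden \cite{snowden} gave a bound that is cubic in
$|G|$. Chardin and Symonds \cite{CS} then showed that the conjecture fails as
stated, but that
\begin{equation}
\label{eq:CS}
\beta_p(G,W)\leq (p+1)|G|+p-1 .
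\end{equation}
None of these bounds involves the dimension of $W$.

For groups of positive dimension, the standard estimate is
\cite[Theorem 1]{derksen}:
\begin{equation}
\label{eq:derksen}
\beta_p(G,W)\leq (\dim R+p)\max_j\deg f_j-\dim R .
\end{equation}
For a torus, Wehlau \cite{wehlau} bounded the degrees of the $f_j$ by a multiple
of $v$ that depends on $n$, and conjectured that $v$ itself is a bound; see also
\cite{DKraft}. Even with that bound, the right hand side of (\ref{eq:derksen})
grows with $\dim R$. It is quadratic in $v$ already for a torus of rank one with
distinct weights, and it tends to infinity if weights are repeated. Relations
among torus invariants have also been studied by Domokos \cite{domokos}, and by
Gastineau and Tenka \cite{GT}, who prove a uniform bound for the relations in a
multihomogeneous setting. These results leave the following problem open.

\begin{problem}
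\label{problem}
Extend (\ref{eq:CS}) to tori. That is, for each rank $r$, bound $\beta_p$
linearly in $p$ and linearly in $v$, independently of $\dim W$.
\end{problem}

Our main result solves this problem for all toral groups.

\begin{theorem}
\label{thm:main}
Let $W$ be a representation of a toral group $G$. For every $p\geq 1$,
\[ \beta_p(G,W)\leq (p+1)D+p(r+1)v-1 . \]
In particular, if $G$ is a torus, then $\beta_p(G,W)<(p(r+2)+1)v$, and the
relations among the minimal invariants are generated in degrees less than
$(r+3)v$.
\end{theorem}

For $r=0$ this is exactly (\ref{eq:CS}). We will see that the term $(p+1)D$
cannot be lowered, so that in fixed rank the theorem is sharp up to a constant
factor. We do not know whether the dependence on $r$ is necessary.

The proofs of the bounds for finite groups use the fact that $S/R_+S$ has finite
length, where $R_+$ is the ideal of invariants of positive degree. This fails for
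tori. We work instead with a monomial ideal $I\subseteq R_+S$ defined by linear
programming, and we replace the degree by a function that also takes the weight
into account. With respect to this function, $S/I$ behaves like a module of
finite length.

Section \ref{sec:polytope} collects three lemmas on the weight polytope. In
Section \ref{sec:hilbert} we define $I$ and prove that it lies in $R_+S$. The
same argument gives the bound $\deg f_j\leq D$, which we also need. Section
\ref{sec:resolution} describes a free resolution of $I$, and Section
\ref{sec:koszul} uses it to prove Theorem \ref{thm:main}. The lower bound is
worked out in Section \ref{sec:example}, and Section \ref{sec:consequences}
contains some consequences.

\section{Lattice points and the weight polytope}
\label{sec:polytope}

In this section we record the ways in which $v$ enters the proof. Let $A$ be the
$r\times n$ matrix with columns $a_i$, and let $\hat A$ be the matrix with
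columns $\hat a_i=(1,a_i)\in\Z^{r+1}$. For $z\in\R^n$ we put
$|z|=z_1+\dots+z_n$, so that $\hat Az=(|z|,Az)$. Inequalities between vectors
are coordinatewise, and $e_i$ is the $i$-th unit vector.

For a lattice polytope $P'$ of any dimension, $\vol(P')$ denotes its normalized
volume with respect to the lattice points in its affine span. Note that
\begin{equation}
\label{eq:monotone}
P'\subseteq P \quad\Longrightarrow\quad \vol(P')\leq v .
\end{equation}
This is clear if $\dim P'=r$. Otherwise some vertex of $P$ lies outside the
affine span of $P'$. The pyramid over $P'$ with this apex has normalized volume a
positive integer multiple of $\vol(P')$, and we conclude by descending induction
on the dimension.

\begin{definition}
Let $E\subseteq\{1,\dots,n\}$. A {\bf representation on $E$} of a point
$y\in\Z^{r+1}$ is a vector $t\in\R^n_{\geq 0}$ with $\supp(t)\subseteq E$ and
$\hat At=y$. We say that $y$ is {\bf small for $E$} if it has a representation
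on $E$, and all of its representations on $E$ satisfy $t_i<1$ for every $i$.
\end{definition}

\begin{lemma}
\label{lemma:small}
Let $E_0\subseteq E_1\subseteq\dots\subseteq E_l$ be subsets of $\{1,\dots,n\}$.
At most $v$ points of $\Z^{r+1}$ are small for one or more of these sets.
\end{lemma}

\begin{proof}
Only the origin is small for the empty set, so we may assume that
$E_l\neq\emptyset$. Order $E_l$ so that each $E_h$ is an initial segment. Let
$\Delta$ be the placing triangulation of $P'=\conv\{a_i:i\in E_l\}$ for this
order \cite[Section 4.3]{DRS}; a point that lies in the convex hull of the
earlier points is skipped. By construction, the simplices of $\Delta$ whose
vertices are indexed by $E_h$ triangulate $\conv\{a_i:i\in E_h\}$.

Suppose that $y$ is small for $E_h$. Then $y$ has a representation on $E_h$ whose
support is a face of $\Delta$, and the coordinates of this representation are
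less than $1$. Hence $y$ lies in the parallelepiped
\[ \Big\{\sum_{i\in\sigma}t_i\hat a_i : 0\leq t_i<1\Big\} \]
of some maximal simplex $\sigma$ of $\Delta$. This parallelepiped contains
$\vol(\sigma)$ lattice points. The sum of these numbers over all $\sigma$ is
$\vol(P')$, which is at most $v$ by (\ref{eq:monotone}).
\end{proof}

The exponents of the $T$-invariant monomials are the lattice points of the cone
\[ C=\{z\in\R^n_{\geq 0}: Az=0\} . \]

\begin{lemma}
\label{lemma:rays}
The cone $C$ is generated by vectors $c\in\N^n$ with $|c|\leq v$.
\end{lemma}

\begin{proof}
Let $z$ span an extreme ray of $C$, and let $\sigma=\supp(z)$. Every linear
relation among the $a_i$, $i\in\sigma$, is a multiple of $z$. As $|z|\neq 0$,
these points are the vertices of a simplex, and $z/|z|$ is the vector of
barycentric coordinates of the origin. By Cramer's rule,
$c=\vol(\sigma)\,z/|z|$ is integral, and $|c|=\vol(\sigma)\leq v$.
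\end{proof}

\begin{definition}
For $u\in\N^n$, the {\bf balanced degree} of $u$ is
\[ s(u)=\max\{|z|: z\in C,\ z\leq u\} . \]
\end{definition}

If $x^u$ is $T$-invariant, then $s(u)=|u|$. The next lemma says that $s(u)$ stays
close to $|u|$ when the weight of $x^u$ is small.

\begin{lemma}
\label{lemma:lipschitz}
If $u\in\N^n$ and $t\in\R^n_{\geq 0}$ satisfy $A(u+t)=0$, then
\[ s(u)\geq |u|-(v-1)|t| . \]
\end{lemma}

\begin{proof}
Write $z=u+t$ as a nonnegative combination of the generators from Lemma
\ref{lemma:rays}. For $i=1,\dots,n$ in turn, decrease the coefficients of the
generators $c$ with $c_i>0$ until $z_i\leq u_i$. At the $i$-th step, $z_i$ has to
drop by at most $t_i$. Since $c_i\geq 1$ and $|c|\leq v$, this lowers $|z|$ by at
most $vt_i$. We end with a vector $z\in C$ such that $z\leq u$ and
$|z|\geq |u|+|t|-v|t|$.
\end{proof}

\section{Monomials in the Hilbert ideal}
\label{sec:hilbert}

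We now show that a monomial of large balanced degree is divisible by invariants.
The proof descends through a chain of monomials, each of which carries a
fractional solution of the weight equations. Chains of this kind appear in the
proof of the Steinitz lemma by Grinberg and Sevast$'$yanov \cite{GS}. We choose
each term minimal, so that Lemma \ref{lemma:small} applies.

\begin{proposition}
\label{prop:chain}
Let $j\geq 1$ and $u\in\N^n$. If $s(u)\geq jv$, then $x^u$ is divisible by a
product of $j$ nonconstant $T$-invariant monomials whose degrees add up to at
most $jv$.
\end{proposition}

\begin{proof}
Choose vectors
\[ u\geq u^{(jv)}\geq u^{(jv-1)}\geq\dots\geq u^{(0)}=0 \]
in $\N^n$, from left to right, so that each $u^{(h)}$ is minimal subject to
$s(u^{(h)})\geq h$. Put
\[ E_h=\supp(u^{(h)}), \qquad y_h=\hat Au^{(h)}-(h,0)\in\Z^{r+1}. \]
We claim that $y_h$ is small for $E_h$.

There is $z\in C$ with $z\leq u^{(h)}$ and $|z|=h$. The vector $t=u^{(h)}-z$ is a
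representation of $y_h$ on $E_h$, and $t\leq u^{(h)}$. Suppose that some
representation $t'$ of $y_h$ on $E_h$ has a coordinate that is at least $1$. Then
there is a representation $t''$ on $E_h$ with
\[ t''\leq u^{(h)} \quad\text{and}\quad t''_i\geq 1 \text{ for some } i. \]
Indeed, if $t$ has a coordinate that is at least $1$, we take $t''=t$. If not, we
take a point of the segment from $t$ to $t'$ whose largest coordinate equals $1$.
This point is at most $u^{(h)}$, because the coordinates of $u^{(h)}$ indexed by
$E_h$ are at least $1$. Now $z''=u^{(h)}-t''$ belongs to $C$ and satisfies
$|z''|=h$ and $z''\leq u^{(h)}-e_i$. This contradicts the minimality of
$u^{(h)}$, and proves the claim.

The sets $E_h$ are nested. By Lemma \ref{lemma:small}, the $jv+1$ points
$y_0,\dots,y_{jv}$ take at most $v$ values. Hence there are indices
$h_0<h_1<\dots<h_j$ with $y_{h_0}=\dots=y_{h_j}$. For $1\leq i\leq j$, the vector
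$w_i=u^{(h_i)}-u^{(h_{i-1})}$ lies in $\N^n$ and satisfies
$\hat Aw_i=(h_i-h_{i-1},0)$. The monomials $x^{w_i}$ are therefore nonconstant
and $T$-invariant. Their product divides $x^u$ and has degree $h_j-h_0\leq jv$.
\end{proof}

To pass from $T$ to $G$ we use Benson's form of Fogarty's argument
\cite{fogarty}, as presented in \cite{DKemper}. Let $\mm$ be the ideal of $S^T$
spanned by the nonconstant $T$-invariant monomials.

\begin{lemma}
\label{lemma:benson}
We have $\mm^m\subseteq R_+S^T$.
\end{lemma}

\begin{proof}
The group $\Gamma=G/T$ has order $m$ and acts on $S^T$ with invariant ring $R$.
Let $b_\gamma\in\mm$ for $\gamma\in\Gamma$. For each $\delta\in\Gamma$, the
product $\prod_\gamma (b_\gamma-\delta\gamma\, b_\gamma)$ vanishes, because of
the factor with $\gamma=\delta^{-1}$. Expanding and summing over $\delta$ gives
\[ \sum_{M\subseteq\Gamma}(-1)^{|M|}\Big(\prod_{\gamma\notin M}b_\gamma\Big)
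\sum_{\delta\in\Gamma}\delta\Big(\prod_{\gamma\in M}\gamma\, b_\gamma\Big)=0 . \]
The term with $M=\emptyset$ is $m\prod_\gamma b_\gamma$, and all the other terms
lie in $R_+S^T$.
\end{proof}

\begin{definition}
The {\bf balanced ideal} of $W$ is the monomial ideal
\[ I=\langle x^u : s(u)\geq D\rangle\subseteq S . \]
\end{definition}

\begin{corollary}
\label{cor:hilbert}
The ideal $I$ is contained in $R_+S=\langle f_1,\dots,f_g\rangle$, and
$\deg f_j\leq D$ for all $j$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:chain} with $j=m$ gives $I\subseteq\mm^mS$, so the first
assertion follows from Lemma \ref{lemma:benson}.

Let $x^u$ be $T$-invariant of degree greater than $D$. It is divisible by a
product of $m$ monomials in $\mm$ of total degree at most $D$, and the quotient
lies in $\mm$ as well. Thus $x^u\in\mm^{m+1}\subseteq R_+\mm$. Averaging over
$G/T$, we see that every homogeneous element of $R$ of degree greater than $D$
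lies in $R_+^2$.
\end{proof}

For a torus, the second assertion is the bound conjectured by Wehlau.

\section{A resolution of the balanced ideal}
\label{sec:resolution}

The advantage of $I$ over $R_+S$ is that it is defined by a convex condition, and
so has an explicit resolution. We use the following criterion of Bayer and
Sturmfels \cite[Proposition 1.2]{BS}.

\begin{theorem}
\label{thm:cellular}
Let $X$ be a finite polyhedral complex whose vertices are labeled by vectors in
$\N^n$. Label each cell by the coordinatewise maximum of the labels of its
vertices. Suppose that for each $b\in\N^n$, the subcomplex $X_{\leq b}$ of cells
with label at most $b$ is empty or acyclic. Then the ideal generated by the
monomials whose exponents are the vertex labels has a $\Z^n$-graded free
resolution $F_\bullet$, in which $F_i$ has one generator for each $i$-dimensional
cell, with degree the label of that cell.
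\end{theorem}

We apply it to a complex cut out by integer translates of the coordinate
hyperplanes. Complexes of this type were used for lattice ideals in \cite{BPS}.

\begin{proposition}
\label{prop:resolution}
The ideal $I$ has a $\Z^n$-graded free resolution $F_\bullet$ such that the
degree of each generator of $F_i$ can be written as $z+t$, where
\[ z\in C,\qquad |z|=D,\qquad t\in\R^n_{\geq 0},\qquad |t|\leq r+i . \]
\end{proposition}

\begin{proof}
Let $Z=\{z\in C:|z|=D\}$. If $Z$ is empty, then $I=0$ and there is nothing to
prove. Otherwise $Z$ is a polytope, and the hyperplanes $z_j=l$, for
$1\leq j\leq n$ and $l\in\Z$, subdivide it into a polyhedral complex $X$. On the
relative interior of a cell, each coordinate is either a constant integer or
stays strictly between two consecutive integers. The vector $\lceil z\rceil$ is
therefore constant on the relative interior, and we use it as the label of the
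cell. It is the coordinatewise maximum of the labels of the vertices.

For $b\in\N^n$, the union of the cells of $X_{\leq b}$ is
$\{z\in Z:z\leq b\}$. This set is convex, and it is nonempty exactly when
$s(b)\geq D$. Hence the vertex labels are the exponents of a generating set of
$I$, and Theorem \ref{thm:cellular} gives a resolution of $I$.

Let $z$ be in the relative interior of an $i$-dimensional cell, and suppose that
$k$ of its coordinates are not integers. The relative interior of the cell is
open in the affine space obtained by fixing the other $n-k$ coordinates and
imposing the $r+1$ equations $\hat Az=(D,0)$. Thus $k\leq r+1+i$. The vector
$t=\lceil z\rceil-z$ has $k$ nonzero coordinates, all less than $1$, so
$|t|<r+1+i$. Since $|t|=|\lceil z\rceil|-D$ is an integer, $|t|\leq r+i$.
\end{proof}

\section{Vanishing of Koszul homology}
\label{sec:koszul}

From now on, $S$ is graded by $\Z\times\Z^r$, with $\deg x_i=\hat a_i$. The ideal
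$I$ and its resolution are homogeneous for this grading. The invariant $f_j$ has
degree $(d_j,0)$, where $d_j\leq D$ by Corollary \ref{cor:hilbert}.

\begin{definition}
The {\bf level} of $\gamma=(N,\mu)\in\Z\times\Z^r$ is
\[ \ell(\gamma)=\max\{N-(v-1)|t| : t\in\R^n_{\geq 0},\ At=-\mu\}, \]
with $\ell(\gamma)=-\infty$ if there is no such $t$.
\end{definition}

Clearly $\ell(N,0)=N$ and $\ell(\gamma-(d,0))=\ell(\gamma)-d$. The results of the
previous sections translate into two further properties.

\begin{lemma}
\label{lemma:level}
Let $\gamma\in\Z\times\Z^r$.
\begin{enumerate}
\item If $\ell(\gamma)\geq D$, then $(S/I)_\gamma=0$.
\item If $\delta\in\Z\times\Z^r$ is the degree of a generator of $F_i$, then
\[ \ell(\gamma-\delta)\geq\ell(\gamma)-D-(r+i)v . \]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:lipschitz}, each monomial $x^u$ of degree $\gamma$ has
$s(u)\geq\ell(\gamma)$. This proves the first assertion.

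For the second, we may assume that $\ell(\gamma)$ is finite. Write
$\gamma=(N,\mu)$, and let $t'$ attain the maximum that defines $\ell(\gamma)$. By
Proposition \ref{prop:resolution}, $\delta=(D+|t|,At)$ for some
$t\in\R^n_{\geq 0}$ with $|t|\leq r+i$. Since $A(t'+t)=-(\mu-At)$,
\[ \ell(\gamma-\delta)\geq N-D-|t|-(v-1)(|t'|+|t|)=\ell(\gamma)-D-v|t| .
\qedhere \]
\end{proof}

Let $K_\bullet$ be the Koszul complex of $f_1,\dots,f_g$ over $S$, and write $H_p$
for its $p$-th homology module. The next theorem bounds $H_p$ in terms of the
lower homology modules and the resolution of an ideal that annihilates them. For
quotients of finite length, inductions of this kind were carried out by Bruns,
Conca and R\"omer \cite{BCR} and by Chardin and Symonds \cite{CS}.

\begin{theorem}
\label{thm:koszul}
For $p\geq 0$, let $c_p=(p+1)D+p(r+1)v$. If $\ell(\gamma)\geq c_p$, then
$(H_p)_\gamma=0$.
\end{theorem}

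\begin{proof}
We use induction on $p$. Fix $\gamma$ with $\ell(\gamma)\geq c_p$, and consider
the maps of complexes
\[ F_0\otimes_S K_\bullet\longrightarrow F_\bullet\otimes_S K_\bullet
\longrightarrow I\otimes_S K_\bullet=IK_\bullet\longrightarrow K_\bullet , \]
where the second term is the total complex. We will show that, in degree
$\gamma$, each of the three maps is surjective on $p$-th homology.

The module $K_p$ is free, with generators of degrees $(d,0)$, $d\leq pD$. For
such $d$ we have $\ell(\gamma-(d,0))\geq c_p-pD\geq D$. By Lemma
\ref{lemma:level}(1), $(IK_p)_\gamma=(K_p)_\gamma$. Thus every $p$-cycle of
$K_\bullet$ of degree $\gamma$ is a cycle of $IK_\bullet$, which settles the third
map.

The second map is a quasi-isomorphism, because $F_\bullet$ resolves $I$ and
$K_\bullet$ is a bounded complex of free modules.

The first map is injective. Its cokernel has a finite filtration whose quotients
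are the complexes $F_i\otimes_S K_\bullet$, shifted by $i$, for $i\geq 1$. The
$p$-th homology of the $i$-th quotient is $F_i\otimes_S H_{p-i}$, so it suffices
to check that
\[ (F_i\otimes_S H_{p-i})_\gamma=0 \qquad\text{for } 1\leq i\leq p. \]
This space is a direct sum of spaces $(H_{p-i})_{\gamma-\delta}$, where $\delta$
runs over the degrees of the generators of $F_i$. Lemma \ref{lemma:level}(2)
gives
\[ \ell(\gamma-\delta)\geq c_p-D-(r+i)v\geq c_p-i\big(D+(r+1)v\big)=c_{p-i}, \]
and so these spaces vanish by the induction hypothesis. When $p=0$ there is
nothing to check.

We conclude that the composite map $F_0\otimes_S H_p\to H_p$ is surjective in
degree $\gamma$. Its image is $IH_p$. By Corollary \ref{cor:hilbert},
$I\subseteq\langle f_1,\dots,f_g\rangle$, and the latter ideal annihilates Koszul
homology. Hence $(H_p)_\gamma=0$.
\end{proof}

The main theorem now follows by taking invariants.

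\begin{proof}[Proof of Theorem \ref{thm:main}]
Resolving $\kk$ over $Q$ by the Koszul complex of $y_1,\dots,y_g$, we find that
$H_p=\Tor_p^Q(S,\kk)$. Since $G$ is linearly reductive, $R$ is a direct summand
of the $Q$-module $S$, and it lies in weight zero. The part of $\Tor^Q_p(R,\kk)$
of degree $N$ is therefore a direct summand of $(H_p)_{(N,0)}$. As $\ell(N,0)=N$,
Theorem \ref{thm:koszul} shows that it vanishes for $N\geq c_p$.
\end{proof}

\section{An example}
\label{sec:example}

In this section we show that the first term of our bound is needed. Fix integers
$r\geq 1$ and $v\geq r+1$, and a positive integer $m$ that is invertible in
$\kk$. Let $b_1,\dots,b_r$ be the standard basis of $\Z^r$, and put
\[ b_0=-(v-r)b_1-b_2-\dots-b_r . \]
The points $b_0,\dots,b_r$ are the vertices of a simplex of normalized volume $v$
that contains the origin. The coefficients of the primitive linear relation among
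them form the vector $c=(1,v-r,1,\dots,1)$, and $|c|=v$.

Take $M$ variables of weight $b_i$ for each $i=0,\dots,r$. Let $G$ be the product
of $T$ and the group of $m$-th roots of unity. The second factor acts by scalar
multiplication on the variables of weight $b_0$, and trivially on the others. A
monomial is $G$-invariant exactly when the vector of its degrees in the $r+1$
groups of variables is a multiple of $mc$. Such a monomial factors into monomials
with degree vector $mc$. Thus the minimal generators of $R$ all have degree
$mv=D$.

There are at least $M^2$ of these generators, whereas $\dim R\leq (r+1)M$. Given
$p$, we may take $M$ so large that $R$ has codimension at least $p$ over $Q$.
Then $\Tor_p^Q(R,\kk)\neq 0$. All degrees in $Q$ are multiples of $D$, and the
ideal of relations contains no element of degree $D$. Hence $\Tor_p^Q(R,\kk)$
lives in degrees at least $(p+1)D$. Together with Theorem \ref{thm:main}, this
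proves the following.

\begin{proposition}
\label{prop:sharp}
Fix $p\geq 1$, and $r$, $v$, $m$ as above. The maximum of $\beta_p(G,W)$ over all
pairs $(G,W)$ with these values of $r$, $v$ and $m$ satisfies
\[ (p+1)D\leq\max\beta_p(G,W)\leq (p+1)D+p(r+1)v-1 . \]
\end{proposition}

The ratio of the upper bound to the lower bound is less than $1+(r+1)/m$. For
tori of a given rank, the maximum therefore has order exactly $pv$.

\begin{remark}
The smallest interesting case also illustrates Proposition \ref{prop:chain}. Take
$r=1$ and two variables, of weights $1$ and $-2$. Then $v=3$ and
$s(u)=\min(3u_1/2,\,3u_2)$. Starting from $u=(2,1)$ we obtain
\[ \begin{array}{c|cccc}
h & 3 & 2 & 1 & 0\\ \hline
u^{(h)} & (2,1) & (2,1) & (1,1) & (0,0)\\
y_h & (0,0) & (1,0) & (1,-1) & (0,0)
\end{array} \]
The points $y_h$ run through all three lattice points of the half-open
parallelogram spanned by $(1,1)$ and $(1,-2)$. The only repetition is $y_3=y_0$,
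and it produces the invariant $x_1^2x_2$.
\end{remark}

\section{Covariants, the residue field and zero-sum sequences}
\label{sec:consequences}

Theorem \ref{thm:koszul} applies in nonzero weights too, so it also bounds the
resolutions of modules of covariants.

\begin{corollary}
Let $U$ be a representation of $G$ whose $T$-weights lie in $hP$, where
$h\geq 0$. Grade $(S\otimes U)^G$ by the degree in $S$. For all $p\geq 0$, the
space $\Tor^Q_p((S\otimes U)^G,\kk)$ vanishes in degrees at least $c_p+(v-1)h$.
\end{corollary}

\begin{proof}
The $Q$-module $(S\otimes U)^G$ is a direct summand of $(S\otimes U)^T$. The
latter is a direct sum of weight spaces of $S$, of weights $-\nu$ with
$\nu\in hP$. Each such $\nu$ equals $At$ for some $t\in\R^n_{\geq 0}$ with
$|t|\leq h$, so $\ell(N,-\nu)\geq N-(v-1)h$.
\end{proof}

Next we consider the resolution of the residue field over $R$, which is usually
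infinite. Let $\tau_p$ be the largest degree in which $\Tor^R_p(\kk,\kk)$ is
nonzero, or $-\infty$ if this space vanishes.

\begin{corollary}
For $p\geq 2$, we have $\tau_p\leq pD+(p-1)(r+1)v-1$.
\end{corollary}

\begin{proof}
The generators of $Q$ have degree at most $D$. The change of rings spectral
sequence for $Q\to R$ therefore gives
\[ \tau_p\leq\max\big(\{pD\}\cup
\{\tau_j+\beta_{p-j-1}(G,W):0\leq j\leq p-2\}\big), \]
as in \cite[Section 5]{CS}. We have $\tau_0=0$ and $\tau_1\leq D$, so by
induction $\tau_j\leq j(D+(r+1)v)$ for $j<p$. Substituting this and the bound of
Theorem \ref{thm:main} proves the assertion.
\end{proof}

The case $p=1$ of Theorem \ref{thm:main} has a purely combinatorial meaning. A
{\em zero-sum sequence} is a finite multiset of vectors whose sum is zero. A
{\em factorization} of it is a partition into minimal nonempty zero-sum
sequences.

\begin{corollary}
Let $X\subset\Z^r$ be a finite set that spans $\R^r$, and let $v$ be the
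normalized volume of $\conv(X\cup\{0\})$. Any two factorizations of a zero-sum
sequence with terms in $X$ are connected by moves of the following kind: choose
some of the parts, of total length less than $(r+3)v$, and factor their union
anew.
\end{corollary}

\begin{proof}
Let $T$ act with weights $X$. The minimal zero-sum sequences correspond to the
minimal monomial generators of $R$, and factorizations correspond to monomials of
$Q$. By Theorem \ref{thm:main}, the kernel of $Q\to R$ is generated by binomials
of degree less than $(r+3)v$. Two monomials with the same image in $R$ are
connected by a sequence of substitutions along these binomials.
\end{proof}

The gap in Proposition \ref{prop:sharp} has a single source. A generator of $F_i$
is obtained by rounding up as many as $r+i+1$ coordinates, and in Lemma
\ref{lemma:level} each unit of rounding costs $v$. We do not know whether
$\beta_p(G,W)$ is at most an absolute constant times $(p+1)D$ for toral groups of
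all ranks, nor whether Derksen's bound $\beta_1\leq 2D$ holds for tori.

\end{document}
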